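# Counting subgroups up to conjugacy in an ambient group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mednykh's formula counts the index-$n$ subgroups of a finitely generated group $\Gamma$ up to conjugacy in $\Gamma$. We prove a formula of the same kind that counts them up to conjugacy in any group $G\ge\Gamma$ in which they have finite index in their normalizers. The subgroup $\Gamma$ need not be normal or of finite index in $G$. In particular, the formula counts the covers of any finite-volume hyperbolic orbifold up to isometry. We evaluate it for $\mathrm{PSL}_2(\mathbb Z)<\mathrm{PSL}_2(\mathbb R)$. We also use it to obtain an asymptotic formula for the number of arithmetic Riemann surfaces of genus $g$, sharpening the logarithmic asymptotics of Belolipetsky, Gelander, Lubotzky and Shalev.

## 1. Introduction

Write $K<_m\Gamma$ if $K$ is a subgroup of index $m$, and put $\mathbb Z_\ell=\mathbb Z/\ell\mathbb Z$. Let $M_\Gamma(n)$ be the number of index-$n$ subgroups of a finitely generated group $\Gamma$. For $G\ge\Gamma$, let $N_\Gamma^G(n)$ be the number of these subgroups up to conjugacy in $G$.

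### 1.1. Previous results

Mednykh [1] proved that
$$N_\Gamma^\Gamma(n)=\frac1n\sum_{\ell m=n}\ \sum_{K<_m\Gamma}|\mathrm{Epi}(K,\mathbb Z_\ell)|.\tag{1}$$
Closely related identities use the group $\Gamma\times\mathbb Z$ (Stanley [2], Tamanoi [3]). Mednykh and Nedela [4] applied the method to maps of given genus, and Vidal [5] computed $N_\Gamma^\Gamma(n)$ for the modular group.

The strongest extension of (1) to a larger group that I know of treats $[G:\Gamma]=2$. It is the enumeration of reflexible and chiral coverings by Kwak, Mednykh and Nedela [6]; see also [7].

Geometrically, (1) counts covering maps. To count covering spaces up to isometry, one must take $G$ to be the isometry group of the universal cover. For arithmetic $\Gamma$ the conjugating elements range over the commensurator, in which $\Gamma$ has infinite index. The existing results for lattices are growth estimates [8, 9, 10].

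In particular, let $\mathrm{AS}(g)$ be the number of isomorphism classes of closed arithmetic Riemann surfaces of genus $g$. Let $\mathrm{AL}(x)$ be the number of conjugacy classes of arithmetic lattices in $\mathrm{PSL}_2(\mathbb R)$ with quotient area at most $x$. Belolipetsky, Gelander, Lubotzky and Shalev [8] proved
$$\log \mathrm{AS}(g)\sim 2g\log g,\qquad \log \mathrm{AL}(x)\sim \frac{x\log x}{2\pi}.\tag{2}$$

To my knowledge, Theorems 1–3 below are new.

### 1.2. The general formula

**Twisted sums.** Let $H$ be a finitely generated normal subgroup of $\Delta$, with $\Delta/H=\langle q\rangle$ cyclic of finite order $r$. Let $\theta:\Delta\to\mathbb Z_r$ be the quotient map sending $q$ to $1$. For $K\le\Delta$, let $\mathrm{Epi}_q(K,\ell)$ be the set of epimorphisms $K\to\mathbb Z_{r\ell}$ that reduce to $\theta|_K$ modulo $r$. Put
$$F(H,q;n)=\frac1n\sum_{\ell m=n}\ \sum_{K<_m\Delta}|\mathrm{Epi}_q(K,\ell)|.\tag{3}$$
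For $q=1$ this is Mednykh's sum. Lemma 5 gives each summand in closed form from $H_1(K)$ and $\theta$.

**Balanced sets.** Let $\Omega=G/\Gamma$, with base point $o=\Gamma$ and point stabilizers $G_v$. Call a finite nonempty set $S\subseteq\Omega$ *balanced* if
$$\Gamma_S=\bigcap_{v\in S}G_v$$
has the same finite index $j_S$ in every $G_v$, $v\in S$. Let $Q_S$ be the setwise stabilizer of $S$ modulo $\Gamma_S$. It is a finite permutation group on $S$. For $q\in Q_S$, let $c(q)$ be its number of cycles on $S$. Define $F(\Gamma_S,q;\cdot)$ by taking $\Delta$ to be the preimage of $\langle q\rangle$ in $G$.

**Theorem 1.** *Let $\Gamma\le G$ with $\Gamma$ finitely generated. Suppose that $N_G(P)/P$ is finite for every $P<_n\Gamma$. Then*
$$\boxed{\,N_\Gamma^G(n)=\sum_{\substack{S\ni o\\ j_S\mid n}}\frac1{j_S\,|S|}\sum_{q\in Q_S}\varepsilon_S(q)\,F\!\left(\Gamma_S,q;\frac n{j_S}\right)}\tag{4}$$
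*with only finitely many nonzero terms, in each of the following two senses.*

*(a) $S$ runs over balanced sets, and $\varepsilon_S(q)=(-1)^{c(q)-1}$.*

*(b) $S$ runs over the cells of any simplicial or cubical $G$-complex $X$ with vertex set $\Omega$ such that:*

- *each cell is determined by its vertex set, which is balanced;*
- *for every $P<_n\Gamma$, the subcomplex $X(P)$ spanned by $\Omega(P)=\{v:P<_nG_v\}$ is contractible.*

*Here $\varepsilon_S(q)=(-1)^{\dim S}$ if $q$ preserves the orientation of $S$, and $\varepsilon_S(q)=-(-1)^{\dim S}$ otherwise.*

*For any $G$-conjugation-invariant family $\mathcal P$ of subgroups, (4) counts the classes lying in $\mathcal P$ if (3) is restricted to epimorphisms with kernel in $\mathcal P$.*

For $G=\Gamma$ there is one term, and (4) is (1). For $[G:\Gamma]=2$ it gives $\frac12\big(F(\Gamma,1;n)+F(\Gamma,q;n)\big)$, where $q$ is the nontrivial coset. This is the case of [6, 7]. The theorem also covers the following cases.

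- **Every overgroup of finite index**, whether or not $\Gamma$ is normal in it.
- **Orbits of any $A\le\mathrm{Aut}\,\Gamma$ containing the inner automorphisms.** Divide by the intersection of all index-$n$ subgroups, and use the resulting finite groups $\bar\Gamma\le\bar\Gamma\rtimes\bar A$.
- **Every lattice** in $\mathrm{Isom}(\mathbb H^d)$, or in a connected centre-free semisimple Lie group without compact factors. Such lattices are finitely generated, and have finite index in their normalizers by Borel density.

In the last case, if $\Gamma\backslash\mathbb H^d$ is a manifold and $d\ge3$, Mostow–Prasad rigidity shows that (4) counts the homeomorphism types of its connected $n$-fold covers. This is the invariant $e_n$ of [10].

As with (1), evaluating (4) requires information about the subgroups that occur in it. Part (b) often reduces this to a short list of familiar groups, as the next theorem shows.

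### 1.3. Arithmetic applications

Let $k$ be a totally real field of narrow class number one. Let $B/k$ be a quaternion algebra of discriminant $\mathfrak D$, split at exactly one real place. Let $B^+$ be its group of elements of totally positive reduced norm, and put $C=B^+/k^\times\le\mathrm{PSL}_2(\mathbb R)$. The normalizer $\Gamma$ in $C$ of a maximal order $\mathcal O$ is an arithmetic lattice.

One example is $\mathrm{PSL}_2(\mathbb Z)$. Another is the $(2,3,7)$ triangle group $T$, for which $k=\mathbb Q(\cos\frac{2\pi}7)$ and $\mathfrak D=(1)$ [11].

For a squarefree ideal $\mathfrak d$ coprime to $\mathfrak D$, let $\omega(\mathfrak d)$ be its number of prime factors, and put
$$\mu(\mathfrak d)=(-1)^{\omega(\mathfrak d)},\qquad \psi(\mathfrak d)=\prod_{\mathfrak p\mid\mathfrak d}(\mathrm N\mathfrak p+1).$$
Let $\Gamma_0(\mathfrak d)\le\Gamma$ be the Hecke congruence subgroup, and let $w_{\mathfrak f}$, $\mathfrak f\mid\mathfrak d$, be its Atkin–Lehner involutions. Both are described in §4.

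**Theorem 2.** *With $\mathfrak d$ ranging over these ideals,*
$$N_\Gamma^{\mathrm{PSL}_2(\mathbb R)}(n)=\sum_{\psi(\mathfrak d)\mid n}\frac1{2^{\omega(\mathfrak d)}}\sum_{\mathfrak f\mid\mathfrak d}\mu(\mathfrak d/\mathfrak f)\,F\!\left(\Gamma_0(\mathfrak d),w_{\mathfrak f};\frac n{\psi(\mathfrak d)}\right).\tag{5}$$
*The same holds within any conjugation-invariant family.*

For the modular group, §5 evaluates every term by an explicit generating function. Applied to $T$, the formula leads to the following sharpening of (2).

**Theorem 3.** *As $g\to\infty$,*
$$\mathrm{AS}(g)=\frac{1+O(1/g)}{\pi\sqrt{42}\,(2g-2)}\left(\frac{42(2g-2)}e\right)^{2g-2}.$$
*As $x\to\infty$, $\mathrm{AL}(x)\sim M_T(n)/n$, where $n=\lfloor 21x/\pi\rfloor$. In both counts, all but an exponentially small proportion of the lattices are conjugate into $T$.*

The alternating sum over cells is inspired by Otter's enumeration of trees [12] and by equivariant Euler characteristics [13]. The product of trees in §4 is the one underlying Borel's description of maximal arithmetic groups [14]. The proof of Theorem 3 uses the uniform bounds of [8] and the character method of Liebeck and Shalev [15].

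## 2. Twisted sums

Keep the notation of (3).

**Lemma 4.** *The number of pairs $(P,w)$ with $P<_nH$ and $w\in N_\Delta(P)/P$ mapping to $q$ is $nF(H,q;n)$. Moreover, $F(H,q;n)$ is the number of $H$-conjugacy classes of index-$n$ subgroups of $H$ fixed by $q$.*

*Proof.* Take a pair $(P,w)$. Since $w$ maps to an element of order $r$, its order is $r\ell$ for some $\ell$. Let $K$ be the preimage of $\langle w\rangle$ in $\Delta$. Define $\varphi:K\to\mathbb Z_{r\ell}$ by $\ker\varphi=P$ and $w\mapsto1$. Then $\varphi\in\mathrm{Epi}_q(K,\ell)$, and $[\Delta:K]=rn/(r\ell)=n/\ell$.

Conversely, let $K<_m\Delta$ and $\varphi\in\mathrm{Epi}_q(K,\ell)$, with $\ell m=n$. Then $P=\ker\varphi$ lies in $H$ and has index $n$ there. The coset $w=\varphi^{-1}(1)$ lies in $N_\Delta(P)/P$ and maps to $q$. These constructions are mutually inverse, which proves the first claim.

A subgroup $P$ occurs in a pair exactly when $q$ fixes its $H$-class. It then occurs in $[N_H(P):P]$ pairs. Its class has $[H:N_H(P)]$ members, so each fixed class contributes $n$ pairs. ∎

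Since $P=\ker\varphi$, the lemma also holds within any conjugation-invariant family.

**Lemma 5.** *Write $H_1(K)=\bigoplus_i\mathbb Z/a_i\mathbb Z$ with $a_i\ge0$. Let $t_i\in\mathbb Z$ represent the value of $\theta$ on the $i$-th generator. Then $\mathrm{Epi}_q(K,\ell)$ is empty unless $\theta|_K$ is onto and $\gcd(a_i,\ell)$ divides $a_it_i/r$ for all $i$. If these conditions hold, then*
$$|\mathrm{Epi}_q(K,\ell)|=\sum_{\substack{d\mid\ell\\ \gcd(d,r)=1}}\mu(d)\prod_i\gcd(a_i,\ell/d).$$

*Proof.* A lift of $\theta|_K$ to $\mathbb Z_{r\ell}$ sends the $i$-th generator to $t_i+ru_i$, where $u_i\in\mathbb Z_\ell$ satisfies $a_iu_i\equiv-a_it_i/r\pmod\ell$. So the divisibility conditions are necessary. A surjective lift also forces $\theta|_K$ to be onto.

Assume both conditions. Write $\ell=\ell_1\ell_2$, where $\ell_2$ is the largest divisor of $\ell$ coprime to $r$. Then $\mathbb Z_{r\ell}=\mathbb Z_{r\ell_1}\times\mathbb Z_{\ell_2}$, and a homomorphism to this group is onto exactly when both components are.

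The first component can be any of the $\prod_i\gcd(a_i,\ell_1)$ lifts of $\theta|_K$. Each is onto, because every prime dividing $r\ell_1$ divides $r$. The second component can be any epimorphism onto $\mathbb Z_{\ell_2}$. By Möbius inversion there are $\sum_{d\mid\ell_2}\mu(d)\prod_i\gcd(a_i,\ell_2/d)$ of these. Multiplying gives the formula. ∎

## 3. Proof of Theorem 1

For $P<_n\Gamma$, put $W(P)=N_G(P)/P$. Let $[P]$ be the finite set of index-$n$ subgroups of $\Gamma$ that are $G$-conjugate to $P$.

**Step 1: two projections.** Let $A=\{g\in G:g^{-1}Pg<_n\Gamma\}$. Consider the surjections
$$P\backslash A\to[P],\quad Pg\mapsto g^{-1}Pg,\qquad\qquad P\backslash A\to\Omega(P),\quad Pg\mapsto go.\tag{6}$$
The fibres of the first are the sets $P\backslash N_G(P)g$, of size $|W(P)|$. The second is well defined because $P$ fixes $go$. Its fibres are the sets $P\backslash g\Gamma$, of size $[\Gamma:g^{-1}Pg]=n$. In particular, $P\backslash A$ and $\Omega(P)$ are finite.

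**Step 2: (a) is a case of (b).** Nonempty subsets of balanced sets are balanced, so the balanced sets form a simplicial $G$-complex $X$. Every nonempty $S\subseteq\Omega(P)$ is balanced, since $[G_v:\Gamma_S]=n/[\Gamma_S:P]$ for all $v\in S$. Hence $X(P)$ is a simplex. The sign in (b) is
$$(-1)^{|S|-1}\mathrm{sgn}(q|_S)=(-1)^{c(q)-1}.$$
It therefore suffices to prove (b).

**Step 3: each class has total weight $n$.** The group $W(P)$ acts on the finite contractible complex $X(P)$. By the Hopf trace formula, every $w\in W(P)$ satisfies
$$\sum_{\substack{S\in X(P)\\ wS=S}}\varepsilon_S(w)=1.\tag{7}$$
For $v\in\Omega(P)$, define
$$f(P,v)=\sum_{w\in W(P)}\ \sum_{\substack{S\in X(P)\\ v\in S,\ wS=S}}\frac{\varepsilon_S(w)}{|S|}.$$
A cell $S$ has $|S|$ vertices, so (7) gives $\sum_{v\in\Omega(P)}f(P,v)=|W(P)|$. Also $f(g^{-1}Pg,o)=f(P,go)$ for $g\in A$. Sum this identity over $P\backslash A$, using the fibre sizes in (6):
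$$|W(P)|\sum_{P'\in[P]}f(P',o)=n\sum_{v\in\Omega(P)}f(P,v)=n\,|W(P)|.$$
Thus $\sum_{P'\in[P]}f(P',o)=n$ for every class. Summing over the classes gives
$$nN_\Gamma^G(n)=\sum_{P<_n\Gamma}f(P,o).\tag{8}$$

**Step 4: change the order of summation.** The right side of (8) is a finite sum over triples $(P,w,S)$. Fix a cell $S\ni o$. Since $S$ is balanced, the conditions $P<_n\Gamma$ and $S\subseteq\Omega(P)$ hold exactly when $j_S\mid n$ and $P<_{n/j_S}\Gamma_S$.

An element $w\in W(P)$ with $wS=S$ then has a well-defined image $q\in Q_S$. By Lemma 4, the number of pairs $(P,w)$ with given $S$ and $q$ is
$$\frac n{j_S}\,F\!\left(\Gamma_S,q;\frac n{j_S}\right).$$
Each has weight $\varepsilon_S(q)/|S|$. Substituting in (8) and dividing by $n$ gives (4), with finitely many nonzero terms.

For an invariant family $\mathcal P$, sum in Step 3 only over the classes in $\mathcal P$. ∎

## 4. Proof of Theorem 2

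We use three standard facts [16, 17].

1. The commensurator of $\Gamma$ in $\mathrm{PSL}_2(\mathbb R)$ is $C$.
2. For $\mathfrak p\nmid\mathfrak D$, the maximal orders of $B_{\mathfrak p}$ are the vertices of an $(\mathrm N\mathfrak p+1)$-regular tree $\mathcal T_{\mathfrak p}$. The group $B_{\mathfrak p}^\times$ is transitive on its directed edges.
3. For every Eichler order $\mathcal E$, the finite idele group satisfies $\widehat B^\times=B^+\widehat{\mathcal E}^\times$. Indeed, by strong approximation the reduced norm identifies $B^+\backslash\widehat B^\times/\widehat{\mathcal E}^\times$ with the narrow class group of $k$, which is trivial.

An element conjugating one finite-index subgroup of $\Gamma$ to another lies in the commensurator. So we may take $G=C$.

Let $X$ be the restricted product of the trees $\mathcal T_{\mathfrak p}$, based at $o=(\mathcal O_{\mathfrak p})_{\mathfrak p}$. A cube of *type* $\mathfrak d$ consists of an edge of $\mathcal T_{\mathfrak p}$ for each $\mathfrak p\mid\mathfrak d$ and a vertex for every other $\mathfrak p$. Almost all of these vertices are the base vertex.

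By fact 2, $\widehat B^\times$ is transitive on pairs consisting of a cube of type $\mathfrak d$ and one of its vertices. The stabilizer of a pair $(S,o)$ contains $\widehat{\mathcal E}^\times$ for an Eichler order $\mathcal E$ of level $\mathfrak d$. By fact 3, $C$ is also transitive on these pairs. This has the following consequences.

- The vertex set of $X$ is $C/\Gamma$.
- The group $\Gamma$ is transitive on the $\psi(\mathfrak d)$ cubes $S\ni o$ of type $\mathfrak d$. The stabilizer of one of them is $\Gamma_0(\mathfrak d)$.
- An element stabilizing $S$ preserves or reverses each edge factor. If it fixes one vertex of $S$, it therefore fixes all of them. Hence $\Gamma_S=\Gamma_0(\mathfrak d)$, and $S$ is balanced with $j_S=\psi(\mathfrak d)$.
- The group $Q_S$ embeds in $\mathbb Z_2^{\omega(\mathfrak d)}$ and is transitive on the $2^{\omega(\mathfrak d)}$ vertices, so the two groups coincide. The involution $w_{\mathfrak f}$ is the element reversing exactly the factors $\mathfrak p\mid\mathfrak f$. Thus
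$$\varepsilon_S(w_{\mathfrak f})=(-1)^{\omega(\mathfrak d)+\omega(\mathfrak f)}=\mu(\mathfrak d/\mathfrak f).$$

Now let $P<_n\Gamma$. All vertex stabilizers have the same covolume, so $\Omega(P)$ is the set of all vertices fixed by $P$. In each $\mathcal T_{\mathfrak p}$ the fixed vertices span a subtree containing the base vertex. The complex $X(P)$ is the restricted product of these subtrees. It is finite by Step 1 of §3, so it is a finite product of finite trees and is contractible.

Theorem 1(b) applies. The $\psi(\mathfrak d)$ cubes of type $\mathfrak d$ at $o$ contribute equally, which cancels the factor $1/j_S$. This gives (5). ∎

## 5. Explicit evaluation for the modular group

For $\Gamma=\mathrm{PSL}_2(\mathbb Z)$, the terms of (5) have $H=\Gamma_0(d)$, $\Delta=\langle\Gamma_0(d),w_f\rangle$ and $r\le2$. Since $\Delta$ is a non-cocompact Fuchsian group,
$$\Delta=\langle x_1\rangle*\dots*\langle x_s\rangle*F_t,$$
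where $x_i$ has finite order $a_i$ and $F_t$ is free of rank $t$. Put $c_i=0$ if $x_i\in H$, and $c_i=a_i/2$ otherwise. Define numbers $\alpha_{i,\ell,m}$ by
$$\sum_{m\ge0}\alpha_{i,\ell,m}\,y^m=\exp\sum_{b\mid a_i}\#\{u\in\mathbb Z_\ell:(a_i/b)u=c_i\}\,\frac{y^b}{\ell b}.$$

**Proposition 6.** *Write $U_n=F(H,1;n)$ and $V_n=F(H,q;n)$. Then*
$$\prod_{n\ge1}(1-y^n)^{-V_n}(1-y^{2n})^{-(U_n-V_n)/2}=\prod_{\ell\ge1}\ \sum_{m\ge0}(\ell^m m!)^{s+t-1}\Big(\prod_{i=1}^s\alpha_{i,\ell,m}\Big)y^{\ell m}.$$

The case $r=1$ determines the $U_n$ recursively. The case $r=2$ then determines the $V_n$.

*Proof.* By Lemma 4 and decomposition into orbits, the left side counts, by cardinality, the $q$-invariant isomorphism classes of finite $H$-sets.

Let
$$\widetilde\Delta=\{(\delta,u)\in\Delta\times\mathbb Z:\theta(\delta)\equiv u\ (\mathrm{mod}\ r)\}\cong H\rtimes\mathbb Z.$$
An action $\rho:H\to S_n$ extends to $\widetilde\Delta$ exactly when its isomorphism class is $q$-invariant. It then has $|\mathrm{Aut}\,\rho|$ extensions, while its class contains $n!/|\mathrm{Aut}\,\rho|$ actions. So the coefficient of $y^n$ on the left is $|\mathrm{Hom}(\widetilde\Delta,S_n)|/n!$.

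The group $\widetilde\Delta$ is generated by $z=(1,r)$, lifts $\tilde x_i$ of the $x_i$, and $t$ further elements. Its defining relations say that $z$ is central and $\tilde x_i^{a_i}=z^{c_i}$.

There are $n!/\prod_\ell\ell^{m_\ell}m_\ell!$ images of $z$ having $m_\ell$ cycles of length $\ell$ for each $\ell$. The other generators must map into the centralizer $\prod_\ell\mathbb Z_\ell\wr S_{m_\ell}$.

In $\mathbb Z_\ell\wr S_m$, consider an element $\xi$ and a cycle of its underlying permutation, of length $b$ and cycle sum $u\in\mathbb Z_\ell$. On the corresponding points $\xi^b=z^u$. Hence $\xi^{a_i}=z^{c_i}$ exactly when $b\mid a_i$ and $(a_i/b)u=c_i$ for every cycle. On a given $b$-set there are $(b-1)!\,\ell^{b-1}$ cycles with a given sum. By the exponential formula, the number of solutions $\xi$ is $\ell^m m!\,\alpha_{i,\ell,m}$. Multiplying the choices gives the right side. ∎

The required signatures are classical. The finite factors of $\Delta$ correspond to its cone points, and $t$ is determined by
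$$t-1+\sum_i\Big(1-\frac1{a_i}\Big)=\frac{\psi(d)}{6r}.$$
The group $\Gamma_0(d)$ has $\prod_{p\mid d}(1+(\frac{-4}p))$ cone points of order 2 and $\prod_{p\mid d}(1+(\frac{-3}p))$ of order 3.

For $f>1$, the fixed points of $w_f$ are given by Ogg [18]. They have discriminant $\delta=-4f$, and also $\delta=-f$ if $f\equiv3\pmod4$, and $\delta=-4$ if $f=2$. For each such $\delta$ there are $h(\delta)\prod_{p\mid d/f}(1+\{\frac\delta p\})$ of them. Here $h(\delta)$ is the class number, and $\{\frac\delta p\}$ is $1$ if $p$ divides the conductor and is the Kronecker symbol otherwise.

Each fixed point gives a generator outside $H$. Its order is 4 for $\delta=-4$, 6 for $\delta=-3$, and 2 otherwise. The remaining cone points of $H$ are identified in pairs and give generators inside $H$.

For $f=d=2,3,5$ we obtain:

| $d$ | $\Delta$ | $U_1,U_2,\dots$ | $V_1,V_2,\dots$ |
|---|---|---|---|
| 2 | $\mathbb Z_2*\mathbb Z_4$ | 1, 3, 3, 10, 15 | 1, 1, 1, 4, 5 |
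| 3 | $\mathbb Z_2*\mathbb Z_6$ | 1, 1, 5 | 1, 1, 3 |
| 5 | $\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$ | 1, 7 | 1, 3 |

In (5), the terms with $d>1$ and $\psi(d)=n$ cancel. So these values, together with the known numbers $N_\Gamma^\Gamma(n)$ [5], suffice for $n\le15$:

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| classes in $\mathrm{PSL}_2(\mathbb Z)$ | 1 | 1 | 2 | 2 | 1 | 8 | 6 | 7 | 14 | 27 | 26 | 80 | 133 | 170 | 348 |
| classes in $\mathrm{PSL}_2(\mathbb R)$ | 1 | 1 | 2 | 2 | 1 | 7 | 6 | 7 | 13 | 27 | 26 | 74 | 133 | 170 | 343 |

The first difference, at $n=6$, is the familiar conjugacy between $\Gamma(2)$ and $\Gamma_0(4)$.

## 6. Proof of Theorem 3

For a lattice $\Lambda<\mathrm{PSL}_2(\mathbb R)$, put $\nu(\Lambda)=\mathrm{area}(\Lambda\backslash\mathbb H^2)/2\pi$. A closed surface group of genus $g$ has $\nu=2g-2$. We use the following published results.

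**(A)** We have $\nu(T)=1/42$, and $\nu(\Lambda)\ge1/24$ if $\Lambda$ is not conjugate to $T$. This is the classical consequence of the Gauss–Bonnet formula and the rigidity of triangle groups.

**(B)** There are finitely many conjugacy classes of arithmetic lattices with $\nu\le h$ [14]. The number of maximal ones is at most $\exp(O(\log^2h))=e^{o(h)}$ [8, Theorem 1.6]. That theorem is stated for $\mathrm{PGL}_2(\mathbb R)$. Intersecting with $\mathrm{PSL}_2(\mathbb R)$ gives our version at the cost of a factor 2.

**(C)** There is an absolute constant $c\ge1$ such that $\sum_{m\le n}M_\Lambda(m)\le(cn)^{\nu(\Lambda)n}$ for all $\Lambda$ and $n$ [8, Theorem 1.7].

**(D)** For a fixed $\Lambda$ with cone orders $m_i$, there are constants $L>0$ and $a$ such that [19, 20]
$$M_\Lambda(n)\sim L\,n^a\,(n!)^{\nu(\Lambda)}\exp\Big(\sum_i\ \sum_{b\mid m_i,\ b<m_i}\frac{n^{b/m_i}}b\Big).$$

### 6.1. Reduction to a single term of (5)

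**Lemma 7.** *Uniformly over arithmetic lattices $\Lambda$ not conjugate to $T$, the number of finite-index subgroups $P\le\Lambda$ with $\nu(P)\le h$ is at most $(24h/e)^he^{o(h)}$.*

*Proof.* Write $\nu=\nu(\Lambda)$. The subgroups in question have index at most $n=\lfloor h/\nu\rfloor$, and we may assume $n\ge1$. If $\nu\ge ce/24$, then (C) bounds their number by $(ch/\nu)^h\le(24h/e)^h$.

By (B), only finitely many conjugacy classes of $\Lambda$ remain. For each of them, (D) and Stirling's formula give the bound $(n/e)^{\nu n}e^{o(h)}$. Finally $\nu n\le h$, and $n\le24h$ by (A). ∎

**Proposition 8.** *Let $\mathcal P$ be a conjugation-invariant family of arithmetic lattices with $\nu\le h$. Let $M_T^{\mathcal P}(n)$ be the number of $P<_nT$ in $\mathcal P$. As $h\to\infty$, uniformly in $\mathcal P$, the number of conjugacy classes in $\mathcal P$ is*
$$\sum_{n\le42h}\frac{M_T^{\mathcal P}(n)}n+O\big((25h/e)^h\big).$$
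*The classes not conjugate into $T$ number $O((25h/e)^h)$.*

*Proof.* A member of $\mathcal P$ that is not conjugate into $T$ lies in a maximal arithmetic lattice that has $\nu\le h$ and is not conjugate to $T$. By (B) and Lemma 7, such members form at most $(24h/e)^he^{o(h)}$ classes.

The remaining classes are counted exactly by Theorem 2 for $\Gamma=T$ and the family $\mathcal P$, summed over $n\le42h$. Fix such an $n$.

*Terms with $\mathfrak d\ne(1)$.* There are $O(h)$ such ideals, since $\mathrm N\mathfrak d\le n$. By Lemma 4, the contribution of each has absolute value at most $M_{\Gamma_0(\mathfrak d)}(n/\psi(\mathfrak d))$. Lemma 7 bounds this by $(24h/e)^he^{o(h)}$.

*Terms with $\mathfrak d=(1)$ and $\ell\ge2$ in (3).* The group $T$ has two generators, so $K<_mT$ has at most $m+1$ generators. Hence $|\mathrm{Epi}(K,\mathbb Z_\ell)|\le\ell^{m+1}\le n2^n$. By (C), these terms total at most
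$$2^n\sum_{m\le n/2}M_T(m)\le2^{42h}(21ch)^{h/2}.$$

*The term with $\mathfrak d=(1)$ and $\ell=1$.* This equals $M_T^{\mathcal P}(n)/n$.

After summing over $n\le42h$, all the errors together are $O((25h/e)^h)$. ∎

For $\mathrm{AL}(x)$, take $h=x/2\pi$ and let $\mathcal P$ consist of all arithmetic lattices with $\nu\le h$. By (D), $M_T(n)/M_T(n-1)\to\infty$. So the sum in Proposition 8 is asymptotic to its last term, which has $n=\lfloor21x/\pi\rfloor$. That term is $(42h/e)^he^{o(h)}$, which exceeds the error by an exponential factor. This proves the assertions about $\mathrm{AL}(x)$.

For $\mathrm{AS}(g)$, put $i=g-1$ and $n=84i$. Let $\tau_i$ be $1/n$ times the number of torsion-free subgroups of index $n$ in $T$. These are exactly its surface subgroups of genus $g$. Proposition 8 gives
$$\mathrm{AS}(g)=\tau_{g-1}+O\big((25h/e)^h\big),\qquad h=2g-2.\tag{9}$$
It remains to estimate $\tau_i$.

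### 6.2. Torsion-free subgroups of $T$

For $m\in\{2,3,7\}$, let $C_m\subset S_n$ be the class of permutations whose cycles all have length $m$. Its centralizer order is $z_m=m^{n/m}(n/m)!$. An action of
$$T=\langle x_2,x_3,x_7\mid x_2^2=x_3^3=x_7^7=x_2x_3x_7=1\rangle$$
on $n$ points has torsion-free stabilizers exactly when each $x_m$ maps into $C_m$. Let $n!\,\beta_i$ be the number of such actions, transitive or not. Frobenius's formula gives
$$\beta_i=\frac{n!}{z_2z_3z_7}\,\Sigma_n,\qquad \Sigma_n=\sum_{\lambda\vdash n}\frac{\chi_\lambda(C_2)\chi_\lambda(C_3)\chi_\lambda(C_7)}{\chi_\lambda(1)}.$$

**Lemma 9.** *For $84\mid n$, we have $\Sigma_n=2+O(1/n)$.*

*Proof.* All three classes are even, because $4\mid n$. So $\lambda$ and its transpose $\lambda'$ contribute equally. The trivial and sign characters together contribute 2.

Suppose $\lambda_1=n-j$ with $1\le j<105$. Once the rows after the first are fixed, $\chi_\lambda$ is a fixed polynomial in the cycle counts. It has weighted degree at most $j$, where the number of $m$-cycles has weight $m$ [21, I.7, Example 14]. Thus $\chi_\lambda(C_m)=O(n^{\lfloor j/m\rfloor})$. The hook formula gives $\chi_\lambda(1)\gg n^j$. The term is therefore
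$$O\big(n^{\lfloor j/2\rfloor+\lfloor j/3\rfloor+\lfloor j/7\rfloor-j}\big)=O(1/n),$$
since the exponent is an integer at most $-j/42$. There are boundedly many such $\lambda$, and their transposes contribute the same amount.

It remains to treat $\lambda_1,\lambda_1'\le n-105$. The Fomin–Lulov bound [22] and Stirling's formula give
$$|\chi_\lambda(C_m)|\le z_m\,(n!)^{-1/m}\chi_\lambda(1)^{1/m}=O\big(n^{1/2}\chi_\lambda(1)^{1/m}\big).$$
So each term is $O(n^{3/2}\chi_\lambda(1)^{-1/42})$. For fixed $s>0$ and $b\ge1$, Liebeck and Shalev [15, Proposition 2.5] show that
$$\sum_{\lambda_1,\lambda_1'\le n-b}\chi_\lambda(1)^{-s}=O(n^{-sb}).$$
With $s=1/42$ and $b=105$, the remaining terms total $O(n^{3/2-5/2})=O(1/n)$. ∎

Stirling's formula gives $z_m=\sqrt{2\pi n/m}\,(n/e)^{n/m}(1+O(1/n))$. Hence
$$\beta_i=\frac{\sqrt{42}}{\pi n}\Big(\frac ne\Big)^{n/42}\big(1+O(1/n)\big),\qquad n=84i.\tag{10}$$

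Every orbit of an action with torsion-free stabilizers has size divisible by 84, by the Riemann–Hurwitz formula. The exponential formula therefore gives
$$1+\sum_{i\ge1}\beta_iy^i=\exp\sum_{i\ge1}\tau_iy^i.$$
Differentiating, $i\beta_i=i\tau_i+\sum_{j=1}^{i-1}j\tau_j\beta_{i-j}$. Since $0\le\tau_j\le\beta_j$, it follows that
$$0\le\beta_i-\tau_i\le\sum_{j=1}^{i-1}\beta_j\beta_{i-j}.$$

By (10), $\beta_i\ll42^{2i}(2i)!\,i^{-3/2}$ for all $i\ge1$, with a matching lower bound for large $i$. Also $i/(j(i-j))\le2$ for $1\le j<i$. Therefore
$$\frac{\beta_i-\tau_i}{\beta_i}\ll\sum_{j=1}^{i-1}\binom{2i}{2j}^{-1}=O(i^{-2}).$$
So (10) also holds for $\tau_i$. Substituting $n=42h$ and using (9), we obtain
$$\mathrm{AS}(g)=\frac{1+O(1/h)}{\pi\sqrt{42}\,h}\Big(\frac{42h}e\Big)^h,\qquad h=2g-2.$$
By Proposition 8, the proportion of these surface groups not conjugate into $T$ is $O(h\,(25/42)^h)$. This completes the proof of Theorem 3. ∎

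## References

1. A. Mednykh, Counting conjugacy classes of subgroups in a finitely generated group, *J. Algebra* 320 (2008), 2209–2217; arXiv:math/0403317.
2. R. Stanley, *Enumerative Combinatorics*, vol. 2, Cambridge, 1999, Exercise 5.13.
3. H. Tamanoi, Generalized orbifold Euler characteristics of symmetric orbifolds and covering spaces, *Algebr. Geom. Topol.* 3 (2003).
4. A. Mednykh, R. Nedela, Enumeration of unrooted maps of a given genus, *J. Combin. Theory Ser. B* 96 (2006), 706–729.
5. S. Vidal, Sur la classification et le dénombrement des sous-groupes du groupe modulaire et de leurs classes de conjugaison, arXiv:math/0702223.
6. J. H. Kwak, A. Mednykh, R. Nedela, Enumeration of orientable coverings of a non-orientable manifold, *DMTCS Proc.* AJ (2008), 215–226.
7. A. Breda d'Azevedo, A. Mednykh, R. Nedela, Enumeration of maps regardless of genus: geometric approach, *Discrete Math.* 310 (2010), 1184–1203.
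8. M. Belolipetsky, T. Gelander, A. Lubotzky, A. Shalev, Counting arithmetic lattices and surfaces, *Ann. of Math.* 172 (2010), 2197–2221; arXiv:0811.2482.
9. M. Belolipetsky, A. Lubotzky, Manifolds counting and class field towers, arXiv:0905.1841.
10. S. Friedl, J. Park, B. Petri, J. Raimbault, A. Ray, On distinct finite covers of 3-manifolds, arXiv:1807.09861.
11. K. Takeuchi, Commensurability classes of arithmetic triangle groups, *J. Fac. Sci. Univ. Tokyo Sect. IA* 24 (1977).
12. R. Otter, The number of trees, *Ann. of Math.* 49 (1948).
13. K. Brown, *Cohomology of Groups*, Springer, 1982, Chapter IX.
14. A. Borel, Commensurability classes and volumes of hyperbolic 3-manifolds, *Ann. Scuola Norm. Sup. Pisa* 8 (1981).
15. M. Liebeck, A. Shalev, Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks, *J. Algebra* 276 (2004).
16. C. Maclachlan, A. Reid, *The Arithmetic of Hyperbolic 3-Manifolds*, Springer, 2003, Chapters 8 and 11.
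17. J. Voight, *Quaternion Algebras*, Springer, 2021, Chapters 23 and 28.
18. A. Ogg, Real points on Shimura curves, in *Arithmetic and Geometry*, vol. I, Birkhäuser, 1983.
19. T. Müller, Subgroup growth of free products, *Invent. Math.* 126 (1996).
20. T. Müller, J.-C. Schlage-Puchta, Character theory of symmetric groups, subgroup growth of Fuchsian groups, and random walks, *Adv. Math.* 213 (2007).
21. I. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
22. S. Fomin, N. Lulov, On the number of rim hook tableaux, *J. Math. Sci.* 87 (1997).
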